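\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{typearea}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IF}{\mathbb F}
\newcommand{\IE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ma}[1]{\mathrm{m}({#1})}
\newcommand{\mg}[2]{\mathrm{m}_{#1}({#2})}
\newcommand{\Ma}[1]{\mathrm{M}({#1})}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\subset}{\subseteq}

\begin{document}

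\title{The Norm of Gaussian Periods of Growing Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gaussian period, Mahler measure, geometry of numbers}
\subjclass[2020]{Primary: 11R06, secondary: 11H06, 11L07, 11T22}

\begin{abstract}
We prove Myerson's asymptotic formula for the norm of a Gaussian period
of odd length $f$ with an error term that is explicit and uniform in $f$.
For prime $f$ and conductor $p$ the error is at most
$10^4(\log f)^{5/2}p^{-1/(f-1)}$. This improves Habegger's exponent
$1/(5(f-1)^2)$ and allows $f$ to be as large as
$\log p/(3\log\log\log p)$. The proof rests on the geometry of numbers and
works over every finite field. For fixed prime $f\ge5$ we raise the
exponent to $(\log f)/f$ outside a sparse set of primes $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $G\subset\IF_p^\times$ be a subgroup of order
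$f$. The Gaussian periods of length $f$ are the sums
\begin{equation*}
\eta_t=\sum_{g\in G}\zeta^{tg}\quad\text{where}\quad
\zeta=e^{2\pi\sqrt{-1}/p}\quad\text{and}\quad t\in\IF_p^\times .
\end{equation*}
They form one Galois orbit of size $(p-1)/f$. Their norm
$\Delta=\prod_{t\in\IF_p^\times/G}\eta_t$ was studied by Myerson
\cite{MyersonI,MyersonII} in connection with a counting problem. Pick one
element from each coset of $G$ and add them up. Then $\Delta$ is the number
of choices that give $0$ minus the number that give any prescribed non-zero
residue.

Myerson conjectured that for fixed $f$ the mean
\begin{equation}\label{eq:mean}
\frac{f}{p-1}\log|\Delta|=\frac1{p-1}\sum_{t=1}^{p-1}\log|\eta_t|
\end{equation}
tends to a logarithmic Mahler measure as $p\to\infty$. For prime $f$ the
predicted limit is
\begin{equation*}
\mathrm m_f=\int_{[0,1]^{f-1}}\log\left|1+e^{2\pi\sqrt{-1}x_1}+\cdots+
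e^{2\pi\sqrt{-1}x_{f-1}}\right|dx ,
\end{equation*}
and we write $\cE_f(p)$ for (\ref{eq:mean}) minus $\mathrm m_f$.

If $f\in\{1,2,4\}$ the periods are units. Myerson \cite{MyersonII} settled
$f=3$, and Duke \cite{Duke} showed $\cE_3(p)=O(p^{-1/2}\log p)$. For an odd
prime $f$, Theorem 1 of Habegger \cite{Habegger} states that
\begin{equation}\label{eq:habegger}
\cE_f(p)=O_f\left(p^{-\frac1{5(f-1)^2}}\right).
\end{equation}
He also treated every odd $f$, with any exponent below
$1/(4(f-1)\varphi(f))$. His proof uses unlikely intersections,
o-minimality, and a quantitative form of Lawton's Theorem.

The mean (\ref{eq:mean}) is essentially the average of $\log|P|$ over a
finite subgroup of a torus, for a polynomial $P$ attached to $f$. Lind,
Schmidt, and Verbitskiy \cite{LSV} proved that such averages converge when
$P$ is atoral. Dimitrov and Habegger \cite{DH} extended this to Galois
orbits and obtained a power saving with a small, unspecified exponent; see
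Lin \cite{Lin} for an algorithm that computes one. Dimitrov \cite{Dimitrov}
allowed any $P$, but only full groups of $N$-torsion points. In all these
results the polynomial, and hence $f$, is fixed. Kowalski and Untrau
\cite{KU} studied the distribution of the $\eta_t$ for slowly growing $f$,
but convergence in distribution does not control the logarithm.

Our first theorem improves the exponent in (\ref{eq:habegger}) and is
uniform in $f$.

\begin{theorem}\label{thm:prime}
Let $f$ be an odd prime and let $p$ be a prime with $p\equiv1\pmod f$. Then
\begin{equation*}
|\cE_f(p)|\le 10^4\,(\log f)^{5/2}\,p^{-\frac1{f-1}} .
\end{equation*}
\end{theorem}

This is a special case of Theorem \ref{thm:general} below, which covers
every odd $f\ge3$ and every finite field. Over $\IF_p$ its error term is
$O((\log f)^3p^{-1/\varphi(f)})$ with an absolute constant.

It is known that $\mathrm m_f=\frac12\log f-\frac12\gamma_0+o(1)$ as
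$f\to\infty$, where $\gamma_0$ is Euler's constant, see \cite{MS,RTV}. So we
obtain an asymptotic formula in which the length grows with $p$.

\begin{corollary}\label{cor:growing}
Let the primes $f$ and $p$ tend to infinity subject to $p\equiv1\pmod f$
and $f\le\log p/(3\log\log\log p)$. Then
\begin{equation*}
|\Delta|^{f/(p-1)}\sim e^{-\gamma_0/2}\sqrt f .
\end{equation*}
\end{corollary}

For fixed $f$ one can go past the exponent $1/(f-1)$, unless some
$|\eta_t|$ is smaller than every fixed power of $p^{-1}$.

\begin{theorem}\label{thm:truncated}
Fix a prime $f\ge5$ and let $p$ range over the primes with
$p\equiv 1\pmod f$.
\begin{enumerate}
\item[(i)] For fixed $A\ge1$ and $p\to\infty$ we have
\begin{equation*}
\frac1{p-1}\sum_{t=1}^{p-1}\log\max\{|\eta_t|,p^{-A}\}
=\mathrm m_f+o\left(p^{-\frac{\log f}f}\right).
\end{equation*}
In particular, $\cE_f(p)\le p^{-(\log f)/f}$ for all large $p$.
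\item[(ii)] For every $\epsilon>0$, the number of $p\le T$ with
$|\cE_f(p)|>p^{-(\log f)/f}$ is $O_{f,\epsilon}(T^\epsilon)$.
\end{enumerate}
\end{theorem}

Two questions are left open. For even $f\ge 6$ we prove only the upper
bound in Myerson's Conjecture. The missing ingredient for the lower bound
is an estimate $|\eta_t|\ge e^{-o(p)}$, which Cheng \cite{Cheng} has deduced
from the uniform $abc$ conjecture. We also do not claim that our exponents
are optimal. At the end of the paper we show that improving $1/(f-1)$ for
all $p$ is equivalent to improving the lower bound
$|\eta_t|\ge\exp(-c_fp^{1-1/(f-1)})$, which follows from our results.

We now outline the proof of Theorem \ref{thm:prime}. Up to a factor $f$,
the product of the $\eta_t$ is the determinant of multiplication by a
Laurent polynomial $P$ on the group ring of a finite quotient
$\Omega/\Gamma$ of a lattice. Let $P^*$ be obtained from $P$ by inverting
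the variables. Multiplication by $P^*/P$ is an orthogonal map, however small
the eigenvalues of $P$ may be, and its denominator is controlled by the
determinant. Quotients of this kind are familiar from the work of Amoroso
and Dvornicich \cite{AD} and from the homoclinic points in \cite{LSV}. We
use the map to produce two lattices of determinant $1$. If $P$ and $P^*$ are
coprime, which is where the parity of $f$ enters, their intersection can be
computed inside a fundamental domain for $\Gamma$. Its determinant is at
least the Mahler measure of $P$ raised to the number of interior points of
the domain. An inequality of Stuhler \cite{Stuhler} then bounds the
determinant of $P$ from below. No individual $\eta_t$ needs to be estimated.

To get uniformity in $f$ we need fundamental domains in high dimension with
few boundary points. We build them by random tiling, following the idea
behind the foams of Kindler, O'Donnell, Rao, and Wigderson \cite{KORW} and
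of Alon and Klartag \cite{AK}. The necessary bound for the Gaussian mass of
$\Gamma$ comes from the Reverse Minkowski Theorem of Regev and
Stephens-Davidowitz \cite{RSD}. The upper bound for (\ref{eq:mean}) follows
from the same mass bound and subharmonicity.

Theorem \ref{thm:truncated} is proved independently, by van der Corput's
method. Part (ii) also uses a counting theorem of Habegger
\cite{HabeggerApprox}.

\section{Notation}

We write $e(x)=e^{2\pi\sqrt{-1}x}$ and use $\IE$ for expected values. The
determinant $\det L$ of a lattice $L$ in a Euclidean space is its covolume
in its real span, with $\det\{0\}=1$.

Let $V$ be a Euclidean space of dimension $d\ge 1$, let $\Omega\subset V$ be
a lattice of rank $d$, and let $\Omega^\vee$ be its dual. The group ring
$\IZ[\Omega]$ is a ring of Laurent polynomials in $d$ variables, so it is
factorial. Every real group ring carries the Euclidean norm $\|\cdot\|$ for
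which the group elements are orthonormal. For
$P=\sum_\omega c_\omega X^\omega\in\IR[\Omega]\ssm\{0\}$ we set
\begin{equation*}
\supp P=\{\omega:c_\omega\ne0\},\quad
P^*=\sum_\omega c_\omega X^{-\omega},\quad
\widehat P(x)=\sum_\omega c_\omega e(\langle\omega,x\rangle).
\end{equation*}
The logarithmic Mahler measure $\ma P$ is the mean of $\log|\widehat P|$ on
$V/\Omega^\vee$, and $\Ma P=e^{\ma P}$. The function $\mathrm M$ is
multiplicative and $\Ma{P^*}=\Ma P$. Order $\Omega\cong\IZ^d$
lexicographically and let $c$ be the leading coefficient of $P$. Jensen's
Formula, applied in one variable after another, and the concavity of the
logarithm give
\begin{equation}\label{eq:mahler}
|c|\le\Ma P\le\|P\| .
\end{equation}

Throughout, $\Gamma\subset\Omega$ is a subgroup of finite index $N$. The
average of $\log|\widehat P|$ over the characters of $\Omega/\Gamma$ is
\begin{equation*}
\mg\Gamma P=\frac1N\sum_{x\in\Gamma^\vee/\Omega^\vee}\log|\widehat P(x)|
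\in\IR\cup\{-\infty\}.
\end{equation*}
For $\sigma>0$ we call $\Gamma$ \emph{$\sigma$-sparse} if
\begin{equation*}
\sum_{\gamma\in\Gamma\ssm\{0\}}e^{-\pi|\gamma|^2/\sigma^2}\le\frac12 .
\end{equation*}
For $B,S\subset\Omega$ we set
$B\ominus S=\{\omega\in\Omega:\omega+S\subset B\}$, while $B-S$ denotes the
set of all differences.

We will use the standard fact that the maximum of $n$ centered Gaussian
variables of variance at most $a^2$, independent or not, has expected value
at most $a\sqrt{2\log n}$.

\section{A Lower Bound for a Group Determinant}

We begin with two known inequalities and include their short proofs. For the
first see Stuhler \cite{Stuhler}. The second is a form of Szeg\H o's lower
bound for Toeplitz determinants.

\begin{lemma}\label{lem:stuhler}
If $L_1$ and $L_2$ are subgroups of a lattice, then
\begin{equation*}
\det(L_1\cap L_2)\det(L_1+L_2)\le\det L_1\det L_2 .
\end{equation*}
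\end{lemma}
\begin{proof}
Set $L=L_1+L_2$ and $L_i'=L\cap\IR L_i$. Compare the exact sequence
$0\to L_1\cap L_2\to L_1\oplus L_2\to L\to0$ with its analog for
$L_1',L_2'$. This gives
$[L_1'\cap L_2':L_1\cap L_2]=[L_1':L_1][L_2':L_2]$, so we may assume
$L_i=L_i'$. With the quotient norms, $L_1/(L_1\cap L_2)$ and $L/L_2$ are
then lattices of determinant $\det L_1/\det(L_1\cap L_2)$ and
$\det L/\det L_2$. The natural isomorphism from the first to the second does
not increase norms, so it does not increase the determinant.
\end{proof}

\begin{lemma}\label{lem:szego}
Let $P\in\IZ[\Omega]\ssm\{0\}$ and let $L\subset\IZ[\Omega]$ be a finitely
generated additive subgroup. Then $\det(PL)\ge\Ma P^{\rk L}$.
\end{lemma}
\begin{proof}
Choose a basis $Q_1,\ldots,Q_r$ of $L$ in echelon form, so that the leading
exponents increase strictly. The determinant of $PL$ is the product over $i$
of the distance from $PQ_i$ to the real span of $PQ_1,\ldots,PQ_{i-1}$. This
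distance equals $\|PQ\|$ for some $Q\in Q_i+\sum_{j<i}\IR Q_j$. The leading
coefficient of $Q$ is a non-zero integer. So (\ref{eq:mahler}) yields
$\|PQ\|\ge\Ma P\Ma Q\ge\Ma P$.
\end{proof}

The next proposition is the arithmetic part of the argument.

\begin{proposition}\label{prop:determinant}
Suppose $P\in\IZ[\Omega]\ssm\{0\}$ is coprime to $P^*$ and
$\mg\Gamma P\ne-\infty$. Let $S=\supp P-\supp P$ and let $B\subset\Omega$ be
a complete set of representatives of $\Omega/\Gamma$. Then
\begin{equation*}
N\mg\Gamma P\ge\#(B\ominus S)\,\ma P .
\end{equation*}
\end{proposition}
\begin{proof}
Let $R=\IZ[\Omega/\Gamma]$. Multiplication by $P$ on $R\otimes\IR$ has the
eigenvalues $\widehat P(x)$ with $x\in\Gamma^\vee/\Omega^\vee$. So it is
invertible, and $R$ has index $D=e^{N\mg\Gamma P}$ in the lattice $P^{-1}R$.
Its transpose is multiplication by $P^*$ and the two maps commute. Hence
$U=P^{-1}P^*$ is orthogonal.

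Let $Z_1$ and $Z_2$ be the subgroups of $\IZ[\Omega]$ of all elements
supported in
\begin{equation*}
\{\omega:\omega-\supp P\subset B\}\quad\text{and}\quad
\{\omega:\omega+\supp P\subset B\},
\end{equation*}
respectively. Both sets lie in translates of $B$. So the reduction map
$Q\mapsto\overline Q\in R$ is an isometry on $Z_1$ and on $Z_2$. Therefore
\begin{equation*}
L_1=U\overline{Z_1}\quad\text{and}\quad L_2=\overline{Z_2}
\end{equation*}
are subgroups of $P^{-1}R$ of determinant $1$. The group $(L_1+L_2)\cap R$
has index at most $D$ in $L_1+L_2$. Its determinant is at least $1$, as its
Gram matrix is integral. Thus $\det(L_1+L_2)\ge1/D$, and Lemma
\ref{lem:stuhler} gives
\begin{equation}\label{eq:intersection}
\det(L_1\cap L_2)\le D .
\end{equation}

We now determine this intersection. It consists of the $\overline{Q_2}$,
with $Q_2\in Z_2$, such that $\overline{PQ_2}=\overline{P^*Q_1}$ for some
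$Q_1\in Z_1$. Both $PQ_2$ and $P^*Q_1$ are supported in $B$, so this
equation is equivalent to $PQ_2=P^*Q_1$ in $\IZ[\Omega]$. By coprimality it
holds precisely if $Q_1=PQ$ and $Q_2=P^*Q$ for some $Q\in\IZ[\Omega]$. So
$L_1\cap L_2$ is isometric to $P^*L$ where
\begin{equation*}
L=\{Q\in\IZ[\Omega]:PQ\in Z_1\text{ and }P^*Q\in Z_2\}.
\end{equation*}
This group is finitely generated and contains $X^\omega$ for all
$\omega\in B\ominus S$. As $\Ma P\ge1$, Lemma \ref{lem:szego} gives
$\det(L_1\cap L_2)\ge\Ma P^{\#(B\ominus S)}$. We conclude by
(\ref{eq:intersection}).
\end{proof}

\section{Fundamental Domains with a Thin Boundary}

In this section we look for $B$ such that $B\ominus S$ is almost all of $B$.
The construction adapts the one in \cite{KORW,AK}. The first step shows that
it is enough to find one good set that embeds into $\Omega/\Gamma$.

\begin{lemma}\label{lem:tiling}
Let $S\subset\Omega$ be finite with $0\in S$. Suppose the non-empty set
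$F\subset\Omega$ maps injectively to $\Omega/\Gamma$. Then there is a
complete set of representatives $B$ of $\Omega/\Gamma$ with
\begin{equation*}
\#(B\ominus S)\ge N\,\frac{\#(F\ominus S)}{\#(F-S)} .
\end{equation*}
\end{lemma}
\begin{proof}
List representatives $g_1,\ldots,g_N$ of $\Omega/\Gamma$ in a uniformly
random order. For each class modulo $\Gamma$ take the least $i$ such that
$g_i+F$ meets this class, and put the unique common element into $B$.

Fix $\omega\in\Omega$ and let $i$ be least such that $g_i+F$ meets
$\omega+S+\Gamma$. The class of $\omega-g_i$ is uniformly distributed on the
image of $F-S$ in $\Omega/\Gamma$. The subset $F\ominus S$ of $F$ maps
injectively into this image. So with probability at least
$\#(F\ominus S)/\#(F-S)$ we have $\omega\equiv g_i+\omega'\pmod\Gamma$ for
some $\omega'\in F\ominus S$. In this case $g_i+\omega'+S\subset g_i+F$, and
no earlier translate of $F$ meets the class of any of these elements. So
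$g_i+\omega'\in B\ominus S$. The lemma follows on summing over the $N$
classes of $\omega$.
\end{proof}

\begin{lemma}\label{lem:gaussian}
Suppose $\Gamma$ is $\sigma$-sparse. Let $S\subset\Omega$ satisfy $0\in S$,
$2\le\#S\le n^2$, and $|s|\le2$ for all $s\in S$. Then there is a non-empty
$F\subset\Omega$ that maps injectively to $\Omega/\Gamma$ with
\begin{equation*}
\frac{\#(F\ominus S)}{\#(F-S)}\ge1-500\frac{\sqrt{\log n}}\sigma .
\end{equation*}
\end{lemma}
\begin{proof}
Set $a=\sqrt{32\pi}/\sigma$ and $b=a\sqrt{2\log\#S}\ge a$. As
$24b\le500\sqrt{\log n}/\sigma$, it suffices to reach the ratio $1-24b$. We
may assume $b\le1$.

Let $\rho(x)=(2/\sigma)^de^{-4\pi|x|^2/\sigma^2}$, a probability density on
$V$, and define
\begin{equation*}
\psi(x)=\max\Bigl\{0,\ \rho(x)-\sum_{\gamma\in\Gamma\ssm\{0\}}
e^{-\pi|\gamma|^2/\sigma^2}\rho(x+\gamma/2)\Bigr\}.
\end{equation*}
Then $\int\psi\ge1/2$ by sparseness. The term indexed by $\gamma$ equals
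$\sqrt{\rho(x)\rho(x+\gamma)}$. So $\psi(x)>0$ implies
$\rho(x)>\rho(x+\gamma)$ for all $\gamma\in\Gamma\ssm\{0\}$. It follows that
$\psi$ is positive in at most one point of each coset of $\Gamma$ in $V$.

For a function $g$ on $V$ let $I(g)=\int\max_{s\in S}|g(x+s)-g(x)|\,dx$.
This functional is a translation invariant seminorm and does not increase on
passing to the positive part. Hence $I(\psi)\le\frac32I(\rho)$.

Let $x$ be random with density $\rho$ and write
$\rho(x+s)/\rho(x)=e^{Y_s}$. Then $Y_s$ is Gaussian with variance
$a_s^2=8\pi|s|^2/\sigma^2\le a^2$ and mean $-a_s^2/2$. For $r=1+b/a^2$ we
find
\begin{equation*}
\IE\max_se^{Y_s}\le\Bigl(\sum_s\IE e^{rY_s}\Bigr)^{1/r}
\le\exp\Bigl(\frac{\log\#S}r+\frac{(r-1)a^2}2\Bigr)\le e^b\le1+2b .
\end{equation*}
On the other hand,
$\IE\min_se^{Y_s}\ge\exp(\IE\min_sY_s)\ge e^{-b-a^2/2}\ge1-2b$. Since
$Y_0=0$, we obtain $I(\rho)\le\IE(\max_se^{Y_s}-\min_se^{Y_s})\le4b$ and
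$I(\psi)\le6b$.

Let $\psi_-(x)$ and $\psi_+(x)$ be the minimum and the maximum of
$\psi(x+s)$ over $s\in S$. Then
\begin{equation}\label{eq:ratio}
\frac{\int\psi_-}{\int\psi_+}\ge\frac{\int\psi-I(\psi)}{\int\psi+I(\psi)}
\ge1-\frac{2I(\psi)}{\int\psi}\ge1-24b .
\end{equation}
For $u>0$ and $y\in V$ the set $F=\{\omega\in\Omega:\psi(\omega+y)>u\}$ maps
injectively to $\Omega/\Gamma$. Replacing $\psi$ by $\psi_-$ or $\psi_+$ in
its definition gives $F\ominus S$ or $F-S$, respectively. We integrate the
cardinalities of these two sets over $u>0$ and $y\in V/\Omega$ and get
$\int\psi_-$ and $\int\psi_+$. By (\ref{eq:ratio}) some pair $(u,y)$ yields
the required $F$.
\end{proof}

\section{Main Technical Result}

The constants in the following theorem do not depend on the dimension.

\begin{theorem}\label{thm:main}
Suppose $\Gamma$ is $\sigma$-sparse. Let $P\in\IZ[\Omega]$ have $n\ge2$
non-zero terms, with $|\omega|\le1$ for all $\omega\in\supp P$.
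\begin{enumerate}
\item[(i)] We have $\mg\Gamma P\le\ma P+13\sqrt{\log n}/\sigma$.
\item[(ii)] If $P$ and $P^*$ are coprime and $\mg\Gamma P\ne-\infty$, then
\begin{equation*}
\mg\Gamma P\ge\Bigl(1-500\frac{\sqrt{\log n}}\sigma\Bigr)\ma P .
\end{equation*}
\end{enumerate}
\end{theorem}
\begin{proof}
Part (ii) follows from Lemmas \ref{lem:tiling} and \ref{lem:gaussian} with
$S=\supp P-\supp P$, from Proposition \ref{prop:determinant}, and from
$\ma P\ge0$.

For (i) we consider
\begin{equation*}
u(x)=\frac1N\sum_{y\in\Gamma^\vee/\Omega^\vee}\log|\widehat P(x+y)| .
\end{equation*}
This function is $\Gamma^\vee$-periodic, has mean $\ma P$, and has a finite
supremum $u_0\ge u(0)=\mg\Gamma P$.

Say $v\in V$ and $w(v)=\max_{\omega\in\supp P}|\langle\omega,v\rangle|$. The
function $\tau\mapsto\widehat P(x+\tau v)$ extends to an entire function $h$
with $h(z)=O(e^{2\pi w(v)|\Im z|})$. Poisson's inequality in the upper and
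lower half-planes gives
\begin{equation*}
\log|h(z)|\le2\pi w(v)|\Im z|+\int_\IR\log|h|\,d\mu_z
\end{equation*}
for $z\notin\IR$, where $\mu_z$ is harmonic measure seen from $z$. We
average over $|z|=1$ and use the subharmonicity of $\log|h|$. If $\mu$ is
the average of the $\mu_z$, we get
\begin{equation}\label{eq:poisson}
u(x)\le4w(v)+\int_\IR u(x+\tau v)\,d\mu(\tau).
\end{equation}
The segment $[-1,1]$ subtends a right angle at each non-real $z$ on the unit
circle. So $\mu$ gives mass $1/2$ to $\{|\tau|\ge1\}$.

Now let $v$ be random with density $\sigma^de^{-\pi\sigma^2|v|^2}$. Then
$\IE w(v)\le\sqrt{\log(2n)/\pi}/\sigma$. If $|\tau|\ge1$, the class of
$\tau v$ in $V/\Gamma^\vee$ has density
\begin{equation*}
\sum_{\gamma\in\Gamma}e^{-\pi\tau^2|\gamma|^2/\sigma^2}
e(\langle\gamma,y\rangle)\ge\frac12
\end{equation*}
with respect to the Haar probability measure. We subtract
(\ref{eq:poisson}) from $u_0$, take expected values, and use $u_0-u\ge0$.
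The result is
\begin{equation*}
u_0-u(x)\ge\tfrac14(u_0-\ma P)-4\,\IE w(v).
\end{equation*}
The left-hand side has infimum $0$. Hence
$u_0-\ma P\le16\,\IE w(v)\le13\sqrt{\log n}/\sigma$.
\end{proof}

\section{Applications to Gaussian Periods}

Let $f\ge3$ and let $\xi\in\IC$ be a root of unity of order $f$. We set
$K=\IQ(\xi)$, $\cO=\IZ[\xi]$, and $d=\varphi(f)$. We equip $V=K\otimes\IR$
with the scalar product $\langle x,y\rangle=\Tr_{K/\IQ}(x\overline y)/d$,
for which the roots of unity have length $1$. Our lattice is $\Omega=\cO$
and our polynomial is
\begin{equation*}
P_f=\sum_{j=0}^{f-1}X^{\xi^j}\in\IZ[\cO].
\end{equation*}
Up to a monomial factor and a change of lattice, this is the polynomial
whose Mahler measure appears as the limit in \cite{Habegger}. We define
$\kappa(f)=\prod_{\ell\mid f}\ell^{1/(2\ell-2)}$, the product being over
primes. Mertens' Theorem for $\ell\le\log f$ and a trivial bound for larger
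$\ell$ show that $\kappa(f)=O(\sqrt{\log f})$.

\begin{theorem}\label{thm:general}
Let $f\ge3$ and let $q\equiv1\pmod f$ be a power of the prime $p$. Let
$G\subset\IF_q^\times$ be the subgroup of order $f$ and let $q_0$ be the
cardinality of the subfield that it generates. Then
$\eta_t=\sum_{g\in G}\zeta^{\Tr_{\IF_q/\IF_p}(tg)}$ is non-zero for all
$t\in\IF_q$, and the difference
\begin{equation*}
\cE=\frac1{q-1}\sum_{t\in\IF_q^\times}\log|\eta_t|-\ma{P_f}
\end{equation*}
satisfies $\cE\le390\,\kappa(f)(\log f)^{3/2}q_0^{-1/\varphi(f)}$. If $f$ is
odd, then
\begin{equation*}
|\cE|\le7502\,\kappa(f)(\log f)^{5/2}q_0^{-1/\varphi(f)} .
\end{equation*}
\end{theorem}

We must check the two hypotheses of Theorem \ref{thm:main}. We start with
coprimality.

\begin{lemma}\label{lem:coprime}
If $f$ is odd, then $P_f$ and $P_f^*$ are coprime in $\IZ[\cO]$.
\end{lemma}
\begin{proof}
For non-zero $Q\in\IZ[\cO]$ let $\Pi(Q)\subset\IC$ be the convex hull of
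$\supp Q\subset\cO\subset\IC$. It is a linear image of the Newton polytope
of $Q$, so $\Pi(QQ')=\Pi(Q)+\Pi(Q')$.

Let $Q$ be a greatest common divisor of $P_f$ and $P_f^*$. Then so is $Q^*$,
hence $Q^*=\pm X^\omega Q$ for some $\omega$. Thus $\Pi(Q)$ is a centrally
symmetric Minkowski summand of the regular $f$-gon $\Pi(P_f)$. If $\Pi(Q)$
is not a point, then its faces in some pair of opposite directions both have
positive length, and the same is true of $\Pi(P_f)$. But a regular polygon
with an odd number of sides has no parallel edges. So $Q$ has a single term.
Its coefficient divides those of $P_f$, so $Q$ is a unit.
\end{proof}

Sparseness will follow from the next result.

\begin{theorem}[Regev and Stephens-Davidowitz, Theorem 1.2 \cite{RSD}]
\label{thm:rsd}
Let $L\subset\IR^d$ be a lattice all of whose sublattices have determinant
at least $1$. Then $\sum_{y\in L}e^{-\pi t^2|y|^2}\le3/2$ for
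$t=10(\log d+2)$.
\end{theorem}

\begin{lemma}\label{lem:sparse}
An ideal $\fp\subset\cO$ of index $q_0$ is $\sigma$-sparse for
$\sigma=q_0^{1/d}/(30\kappa(f)\log f)$.
\end{lemma}
\begin{proof}
We first recall the standard argument showing that $\fp$ is semistable. The
squared determinants of the subgroups of $\fp$ are rational with bounded
denominator. So $(\det L)^{1/\rk L}$ attains a minimum on the non-zero
subgroups $L\subset\fp$. By Lemma \ref{lem:stuhler}, the sum of two
minimizers is a minimizer. Multiplication by $\xi$ is an isometry of $\fp$,
so if $L$ is a minimizer, then so is $\sum_j\xi^jL$. This is a non-zero
ideal, so it has rank $d$ and determinant at least $\det\fp$. Therefore the
minimum equals $(\det\fp)^{1/d}$, and Theorem \ref{thm:rsd} applies to
$(\det\fp)^{-1/d}\fp$.

The absolute discriminant of $K$ is
$f^d\prod_{\ell\mid f}\ell^{-d/(\ell-1)}$. With our scalar product this
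gives
\begin{equation*}
(\det\fp)^{1/d}=q_0^{1/d}(f/d)^{1/2}\kappa(f)^{-1}\ge q_0^{1/d}/\kappa(f).
\end{equation*}
The lemma follows from $\log d+2\le3\log f$.
\end{proof}

For fixed $f$, Theorem \ref{thm:rsd} is not needed. Non-zero elements of
$\fp$ have length at least $q_0^{1/d}$, as their norm is at least $q_0$. A
packing argument then gives sparseness with $\sigma=c(d)q_0^{1/d}$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
We have $\eta_t\equiv f\pmod{1-\zeta}$ and $p\nmid f$, so $\eta_t\ne0$.

Let $\iota:\cO\to\IF_q$ be a ring homomorphism that sends $\xi$ to a
generator of $G$. Its kernel $\fp$ has index $q_0$. As $t$ runs over
$\IF_q$, the map $\omega\mapsto\zeta^{\Tr(t\iota(\omega))}$ runs $q/q_0$
times over the characters of $\cO/\fp$. The value of $P_f$ at this character
is $\eta_t$. Thus
\begin{equation*}
\mg\fp{P_f}=\frac1q\sum_{t\in\IF_q}\log|\eta_t| .
\end{equation*}
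This number lies in $[0,\log f]$, because the product of the $\eta_t$ is a
non-zero integer and $|\eta_t|\le f$. Since $\eta_0=f$, we find
\begin{equation*}
-\frac{\log f}{q-1}\le\frac1{q-1}\sum_{t\in\IF_q^\times}\log|\eta_t|
-\mg\fp{P_f}\le0 .
\end{equation*}
Now apply Theorem \ref{thm:main} with $\Gamma=\fp$, $n=f$, and $\sigma$ from
Lemma \ref{lem:sparse}. Part (i) gives the upper bound for $\cE$. If $f$ is
odd, part (ii) applies by Lemma \ref{lem:coprime}. As
$\ma{P_f}\le\frac12\log f$ by (\ref{eq:mahler}), it gives
\begin{equation*}
\mg\fp{P_f}-\ma{P_f}\ge-7500\,\kappa(f)(\log f)^{5/2}q_0^{-1/d}.
\end{equation*}
Finally, $(\log f)/(q-1)\le2\kappa(f)(\log f)^{5/2}q_0^{-1/d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
As $f$ is prime, $\xi-1,\ldots,\xi^{f-1}-1$ are linearly independent over
$\IQ$. Hence $\ma{P_f}=\mathrm m_f$. We apply Theorem \ref{thm:general} with
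$q=q_0=p$ and note that $\kappa(f)\le3^{1/4}$ and $7502\cdot3^{1/4}<10^4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growing}]
For large $p$ we have $p^{1/(f-1)}\ge(\log\log p)^3$ and
$\log f\le\log\log p$. So $|\cE_f(p)|\le10^4(\log\log p)^{-1/2}$, and the
claim follows from (\ref{eq:mean}) and the asymptotic formula for
$\mathrm m_f$.
\end{proof}

\section{Small Conjugates and a Larger Exponent}

In this section we prove Theorem \ref{thm:truncated}. So $f\ge5$ is a fixed
prime, $d=f-1$, the prime $p\equiv1\pmod f$ is large, and $\delta=p^{1/d}$.
Implied constants may depend on $f$, on $A$, and on the integer $k$
introduced below.

Let $\vartheta$ generate $G$ and let $H\subset(\IR/\IZ)^d$ be the group of
order $p$ generated by $((\vartheta^j-1)/p)_{1\le j\le d}$. The values
$|1+e(x_1)+\cdots+e(x_d)|$ with $x\in H$ are the $|\eta_t|$ with
$t\in\IF_p$.

Let $\Lambda\subset\IZ^d$ be the annihilator of $H$. If
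$\lambda\in\Lambda\ssm\{0\}$, then $\sum_j\lambda_j(\xi^j-1)$ is a non-zero
element of a prime ideal above $p$. Taking its norm shows that
\begin{equation}\label{eq:shortest}
\max_j|\lambda_j|\ge\delta/(2d).
\end{equation}
As $\det\Lambda=\delta^d$, Minkowski's Second Theorem provides $d$
independent vectors in $\Lambda$ of length $O(\delta)$. Hence distinct
points of $\Lambda^\vee$, the preimage of $H$ in $\IR^d$, are at distance
$\gg1/\delta$.

For $z\in\IC^d$ we define
\begin{equation*}
\Psi(z)=\frac1p\sum_{x\in H}
\exp\Bigl(\sqrt{-1}\,\Re\sum_{j=1}^dz_je(x_j)\Bigr).
\end{equation*}
By the Jacobi--Anger expansion, $\Psi(z)$ is a sum over $\lambda\in\Lambda$
of terms of modulus $\prod_j|J_{\lambda_j}(|z_j|)|$, where $J_n$ is the
Bessel function. The term with $\lambda=0$ is $\prod_jJ_0(|z_j|)$. We need
the classical bounds
\begin{equation}\label{eq:bessel}
\begin{aligned}
|J_n(r)|&\ll\min\bigl\{r^{-1/3},(r\,|r-|n||)^{-1/4}\bigr\}
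&&\text{if }r\ge1\text{ and }|n|\le3r,\\
|J_n(r)|&\le2^{-|n|}&&\text{if }|n|\ge3r\ge0 .
\end{aligned}
\end{equation}
The first follows from van der Corput's Lemma applied to Bessel's integral;
see \cite{Landau,Krasikov} for sharp versions. The second follows from
$|J_n(r)|\le(r/2)^{|n|}/|n|!$.

\begin{lemma}\label{lem:product}
For all $z\in\IC^d$ we have
\begin{equation*}
|\Psi(z)|\ll\prod_{j=1}^d
\left(\min\{1,|z_j|^{-1/3}\}+|z_j|^{1/2}/\delta\right).
\end{equation*}
\end{lemma}
\begin{proof}
Partition $\IZ$ into intervals $I$ of $\lceil\delta\rceil$ consecutive
integers. By (\ref{eq:shortest}), a product of $d$ such intervals contains
$O(1)$ points of $\Lambda$. Thus
$|\Psi(z)|\ll\prod_j\sum_I\max_{n\in I}|J_n(|z_j|)|$.

Write $r=|z_j|$. If $r\le1$, the inner sum is $O(1)$. Otherwise we use
(\ref{eq:bessel}). The $O(1)$ intervals within distance $\delta$ of $\pm r$
contribute $O(r^{-1/3})$, and so do all $n$ with $|n|\ge3r$. The rest
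contributes
$\ll\sum_{1\le i\ll r/\delta}(ri\delta)^{-1/4}\ll r^{1/2}/\delta$.
\end{proof}

This bound is trivial once $|z_j|\ge\delta^2$. We extend the range by
differencing. Define
\begin{equation*}
\Phi(r)=\max_{|z|=r}\left|\Psi(z,\ldots,z)-J_0(r)^d\right| .
\end{equation*}

\begin{lemma}\label{lem:differencing}
Let $k\ge0$ be an integer. If $0\le r\le\delta^{(4+2k)/3}$, then
$\Phi(r)\ll p^{-1/(3\cdot2^k)}$.
\end{lemma}
\begin{proof}
Say $r\le\delta/(6d)$. By (\ref{eq:shortest}), each
$\lambda\in\Lambda\ssm\{0\}$ has a coordinate with
$|\lambda_j|\ge\delta/(2d)\ge3r$. Moreover, $\sum_n|J_n(r)|\ll1+r$. So
$\Phi(r)\ll\delta^d2^{-\delta/(2d)}\ll1/p$.

From now on $r>\delta/(6d)$. Then $J_0(r)^d\ll p^{-1/3}$, and it suffices to
bound $\Psi(z,\ldots,z)$ for $|z|=r$. If $r\le\delta^{4/3}$, Lemma
\ref{lem:product} gives the bound $O(p^{-1/3})$.

Suppose $r>\delta^{4/3}$, so $k\ge1$. We define $h$ by $rh^k=\delta^{4/3}$;
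then $\delta^{-2/3}\le h<1$. Let $\mathcal H=\Lambda^\vee\cap[-h,h]^d$. Some
translate of $[0,h]^d$ contains at least $ph^d$ points of $\Lambda^\vee$,
and their differences lie in $\mathcal H$. So $\#\mathcal H\ge(h\delta)^d$.

The sum defining $\Psi$ is unchanged if $x$ is shifted by $y\in\mathcal H$.
We average over $y$ and apply the Cauchy--Schwarz Inequality in $x$. For any
$z_1,\ldots,z_d$ this gives
\begin{equation*}
|\Psi(z_1,\ldots,z_d)|^2\le
\IE\left|\Psi\bigl((z_j(e(y_j)-e(y_j')))_j\bigr)\right| ,
\end{equation*}
where $y$ and $y'$ are independent and uniform in $\mathcal H$. After $k$
steps we have $|\Psi(z,\ldots,z)|^{2^k}\le\IE|\Psi(z')|$ with
\begin{equation*}
|z_j'|=r\prod_{i=1}^k|e(y_{ij})-e(y_{ij}')|\asymp r\prod_{i=1}^ku_{ij}.
\end{equation*}
Here $y_1,y_1',\ldots,y_k,y_k'$ are independent and uniform in $\mathcal H$,
and $u_{ij}\le2h$ is the distance from $y_{ij}-y_{ij}'$ to $\IZ$. In
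particular, $|z_j'|\ll\delta^{4/3}$. So Lemma \ref{lem:product} yields
$|\Psi(z')|\ll\prod_jW(u_{1j},\ldots,u_{kj})$ where
\begin{equation*}
W(u_1,\ldots,u_k)=\delta^{-1/3}+r^{-1/3}\prod_{i=1}^k(u_i+1/\delta)^{-1/3}
+\sum_{i=1}^k(1+\delta u_i)^{-2};
\end{equation*}
the last sum accounts for the case that some $u_i\le1/\delta$.

The function $W$ changes by a bounded factor if its arguments move by
$O(1/\delta)$. The points of $\mathcal H$ are the centers of at least
$(h\delta)^d$ disjoint cubes of side $\asymp1/\delta$ inside $[-2h,2h]^d$.
So, at the cost of a constant factor, we may take the $y_i$ and $y_i'$
uniform in $[-2h,2h]^d$. Then the $u_{ij}$ are independent, with densities
$O(1/h)$ supported in $[0,4h]$. The expected value becomes a product over
$j$, and each factor is
\begin{equation*}
\ll\delta^{-1/3}+r^{-1/3}h^{-k/3}+(h\delta)^{-1}\ll\delta^{-1/3}.
\end{equation*}
Hence $|\Psi(z,\ldots,z)|^{2^k}\ll p^{-1/3}$.
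\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:truncated}]
Let $k\ge0$ be the least integer with $4(k+2)/3\ge\log f$. We claim that
\begin{equation}\label{eq:theta}
\theta=\min\Bigl\{\frac1{3\cdot2^k},\frac{4(k+2)}{3d}\Bigr\}
>\frac{\log f}f .
\end{equation}
This is clear for the second term. For $k=0$ we use $(\log5)/5<1/3$. If
$k=1$, then $f\ge17$ and $6\log17<17$. If $k\ge2$, then $\log f>4(k+1)/3$,
and the claim follows from $4(k+1)2^ke^{-4(k+1)/3}<1$.

Let $\nu_p$ and $\nu$ be the laws of $w=1+e(x_1)+\cdots+e(x_d)$ for $x$
uniform in $H$ and in $(\IR/\IZ)^d$, respectively. For $\beta>0$ set
$g_\beta(w)=\frac12\log(|w|^2+\beta^2)$. We have
\begin{align*}
g_\beta(w)&=\frac12\int_0^\infty
\bigl(e^{-u}-e^{-u\beta^2}e^{-u|w|^2}\bigr)\frac{du}u,\\
e^{-u|w|^2}&=\frac1{4\pi u}\int_\IC e^{-|z|^2/(4u)}e^{\sqrt{-1}\Re(zw)}\,dz .
\end{align*}
The integral of $e^{\sqrt{-1}\Re(zw)}$ against $\nu_p-\nu$ has modulus at
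most $\Phi(|z|)$. Using $r^2/(8u)+u\beta^2\ge r\beta/2$ we obtain
\begin{align*}
\Bigl|\int g_\beta\,d(\nu_p-\nu)\Bigr|
&\le\int_0^\infty\Phi(r)\int_0^\infty\frac r{4u^2}
e^{-r^2/(4u)-u\beta^2}\,du\,dr\\
&\le2\int_0^\infty\Phi(r)e^{-r\beta/2}\,\frac{dr}r .
\end{align*}
Put $Y=\delta^{(4+2k)/3}\le p$ and $\beta=(\log p)^2/Y$. We use
$\Phi(r)\ll r$ for $r\le1/p$, Lemma \ref{lem:differencing} for
$1/p\le r\le Y$, and $\Phi(r)\le2$ for $r\ge Y$. So the last integral is
$O(p^{-\theta}\log p)$, and the same holds with $2\beta$ in place of
$\beta$.

Under $\nu$, the modulus $|w|$ is distributed like the modulus of a sum of
$f$ independent uniform points of the unit circle. This sum has the
characteristic function $J_0(|z|)^f=O(|z|^{-f/2})$, which is integrable on
$\IC$ as $f\ge5$. So it has a bounded density, and
$\int g_\beta\,d\nu=\mathrm m_f+O(\beta^2|\log\beta|)$. As
$Y^{-2}\le p^{-\theta}$, we conclude that
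\begin{equation}\label{eq:smoothed}
\int g_\beta\,d\nu_p\quad\text{and}\quad\int g_{2\beta}\,d\nu_p
\quad\text{equal}\quad\mathrm m_f+O\bigl(p^{-\theta}(\log p)^5\bigr).
\end{equation}

Now $p^{-A}\le\beta\le1/2$, and for all $w\in\IC$ we have
\begin{equation*}
0\le g_\beta(w)-\log\max\{|w|,p^{-A}\}\ll(g_{2\beta}(w)-g_\beta(w))\log p .
\end{equation*}
Indeed, if $|w|\ge\beta$, both differences are comparable to
$\beta^2/|w|^2$. If $|w|<\beta$, the first is at most $A\log p$ and the
second is at least $\frac12\log\frac52$. We integrate against $\nu_p$ and
use (\ref{eq:smoothed}) to get
\begin{equation*}
\frac1p\sum_{t\in\IF_p}\log\max\{|\eta_t|,p^{-A}\}
=\mathrm m_f+O\bigl(p^{-\theta}(\log p)^6\bigr).
\end{equation*}
Omitting $t=0$ changes this mean by $O(1/p)$. Part (i) follows from
(\ref{eq:theta}).

For part (ii) we use Theorem 7 of \cite{HabeggerApprox}. Given $d$ and
$\epsilon$, it provides $c\ge1$ and $\lambda>0$ such that at most
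$cT^\epsilon$ primes $p\le T$ admit $p$-th roots of unity with
$0<|1+\zeta_1+\cdots+\zeta_d|<c^{-1}p^{-\lambda}$. For every other $p\ge c$
we have $|\eta_t|\ge p^{-\lambda-1}$ for all $t$, and we apply (i) with
$A=\lambda+1$.
\end{proof}

We end with the equivalence announced in the introduction. Part (i) of
Theorem \ref{thm:truncated} can be written as
\begin{equation}\label{eq:defect}
\cE_f(p)=-\frac1{p-1}\sum_{t=1}^{p-1}
\log\max\Bigl\{1,\frac{p^{-A}}{|\eta_t|}\Bigr\}
+o\left(p^{-\frac{\log f}f}\right).
\end{equation}
Together with Theorem \ref{thm:prime} this gives
$|\eta_t|\ge\exp(-c_fp^{1-1/(f-1)})$ for all $t$, where $c_f$ depends only
on $f$. By Theorem 3 of \cite{Habegger}, for each $\epsilon>0$ there is an
$A$ such that only $O(p^\epsilon)$ terms of the sum in (\ref{eq:defect}) are
non-zero. Let $0<\alpha\le(\log f)/f$. It follows that
$\cE_f(p)=O_{f,\epsilon}(p^{-\alpha+\epsilon})$ for all $\epsilon>0$ if and
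only if $\min_t|\eta_t|\ge\exp(-O_{f,\epsilon}(p^{1-\alpha+\epsilon}))$ for
all $\epsilon>0$.

\end{document}
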